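\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rst}{\operatorname{rst}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Finitely generated branch groups of intermediate growth\\ on trees of increasing valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a sequence $(l_i)$ of pairwise coprime integers Fink attached a two-generated branch group $G$. She stated that $G$ has exponential growth and no non-abelian free subgroups if the sequence increases fast enough. We prove that $G$ has intermediate growth for every increasing sequence, and for every sequence with $\sum 1/l_i<\infty$. This strengthens the assertion on free subgroups and disproves the one on growth. No single subexponential function bounds the growth of all these groups. Adding one generator to $G$ gives an amenable branch group of exponential growth, with no condition on the size or order of the $l_i\geq3$.
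\end{abstract}

\section{Introduction}

Branch groups have supplied examples on word growth ever since Grigorchuk \cite{Gr} found the first groups of intermediate growth among them. Question 16 of the survey \cite{BGS} asks for a finitely generated branch group of exponential growth that has no non-abelian free subgroup. Such groups exist: Brieussel \cite{Br} gave amenable ones, and Kionke and Schesler \cite{KS} gave non-amenable torsion ones. Fink \cite{Fi} proposed a particularly simple example, related to a construction of Segal \cite{Se}. Her group $G=\langle a,b\rangle$ depends on a sequence of pairwise coprime integers $l_i\geq 7$. With $m_i=l_0\cdots l_{i-1}$, her main result states that $G$ has exponential growth if $\log(l_i-1)\geq 5(47/5)^im_i$, and no non-abelian free subgroup if $l_i\geq(25l_{i-1})^{3m_i}$. She asked whether these restrictions are needed and whether $G$ is amenable. Juschenko, Nekrashevych and de la Salle \cite{JNS} proved amenability for every sequence. To our knowledge the statement on growth has not been revisited.

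\medskip

We show that $G$ has \emph{intermediate} growth whenever the sequence is increasing, however slowly, and also whenever $\sum1/l_i<\infty$ (Theorem \ref{thm_main}). This is stronger than amenability, and it excludes even free subsemigroups of rank two. Both of Fink's hypotheses imply $\sum 1/l_i<\infty$, so her theorem on exponential growth is false for every sequence to which it applies. Remark \ref{rem_error} locates the error. The upper bound is optimal for the family, because a suitable sequence makes the growth exceed any given subexponential function (Theorem \ref{thm_sharp}). Exponential growth is restored by one further generator: for every sequence with $l_i\geq 3$ we obtain an amenable branch group $\langle a,b,c\rangle$ of exponential growth (Theorem \ref{thm_repair}). One case is left open. We do not determine the growth of $G$ for sequences that are so far from increasing that the hypothesis of Theorem \ref{thm_upper} fails.

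\medskip

The closest earlier work concerns the ternary tree. For the constant sequence $l_i=3$ the same recursion defines the group of Fabrykowski and Gupta \cite{FG}. Bartholdi and Pochon \cite{BP} bounded its growth by counting the words whose sections undergo no length reduction, and Francoeur \cite{Fr} extended this to many spinal groups. We also use that little reduction can occur on deep levels, but we do not count words. We cut a geodesic word into blocks and erase a random proportion of them. If the growth were exponential, this would destroy the same proportion of the entropy. We prove that the erased blocks can be recovered from the others with much less additional information. Random erasures, and the comparison of two conditionally independent samples, are standard devices of coding theory, for which see \cite{RU}.

\section{Rooted Trees and Automorphisms}

We fix our notation here and refer to \cite{BGS} for background.

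\subsection{Trees}

Let $(l_i)_{i\geq0}$ be a sequence of integers $l_i\geq2$ and put $X_i=\Z/l_i\Z$. The tree $T$ has $i$-th level $\Omega(i)=X_0\times\dots\times X_{i-1}$, of size $m_i=l_0\cdots l_{i-1}$. The children of $v\in\Omega(i)$ are the vertices $vy$ with $y\in X_i$. For $u=vy$ we write $u^-=v(y-1)$ and $u^+=v(y+1)$. The tree defined by $(l_i,l_{i+1},\dots)$ is denoted by $T_i$.

\subsection{Automorphisms}

Automorphisms act on the right. The \emph{section} $g_v$ of $g$ at $v\in\Omega(i)$ is the automorphism of $T_i$ given by $(vz)^g=v^gz^{g_v}$. It satisfies
\begin{equation}\label{eq_section}
(gh)_v=g_v\,h_{v^g}.
\end{equation}
The \emph{label} of $g$ at $v$ is the permutation of $X_i$ induced by $g_v$. An automorphism is determined by its sections on one level and its labels above that level. If $g$ fixes the first level we write it as the tuple of its sections there, starting with the vertex $0$. It is \emph{rooted} if its sections on the first level are trivial.

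For a group $\Gamma$ of automorphisms, $\rst_\Gamma(i)$ is the product over $v\in\Omega(i)$ of the subgroups that act only below $v$. We call $\Gamma$ a \emph{branch group} if it is transitive on each level and each $\rst_\Gamma(i)$ has finite index.

\section{The Construction}

\subsection{The Generators}

Let $a_i$ be the rooted automorphism of $T_i$ given by $y\mapsto y+1$, and define
\[b_i=(b_{i+1},a_{i+1},1,\dots,1),\qquad G_i=\langle a_i,b_i\rangle .\]
We put $a=a_0$, $b=b_0$ and $G=G_0$. For pairwise coprime $l_i\geq7$ this is the branch group of \cite{Fi}. We assume coprimality only where we say so. Let $\gamma(n)$ be the number of elements of $G$ of length at most $n$ in $a$ and $b$.

\subsection{Sections of Words}

A \emph{word} is a word in $a^{\pm1},b^{\pm1}$. We never cancel letters. A \emph{syllable} of $w$ is a maximal non-empty subword consisting of $b$-letters. We write $s(w)$ for the number of syllables. The \emph{mass} $\mu(w)$ is the exponent sum of the $b$-letters.

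Suppose that $w$ represents $g\in G_i$. The \emph{site} of a $b$-letter is $-e\in X_i$, where $e$ is the exponent sum of the $a$-letters preceding it. All letters of a syllable have the same site. For $y\in X_i$ we obtain a word $w_y$ as follows: keep the $b$-letters of site $y$, turn each $b^{\pm1}$ of site $y-1$ into $a^{\pm1}$, and delete everything else. By \eqref{eq_section}, $w_y$ represents $g_y\in G_{i+1}$.

Starting from a word $w$ for $g\in G$ and iterating, we get a word $w_v$ for every section $g_v$. On each level, a $b$-letter of $w$ occurs as a $b$-letter of exactly one word $w_v$. We say that it \emph{lies at} $v$. If $v$ is not the root, the $a$-letters of $w_v$ come from the letters lying at $v^-$.

Let $Y$ be a finite sequence in $\Z/l\Z$, of length $|Y|$. Write $Y[y]$ for the subsequence of all terms equal to $y-1$ or $y$. A \emph{repeat} is a pair of consecutive equal terms of some $Y[y]$, and repeats are counted separately for each $y$. Let $\rho_y(Y)$ be the number of maximal constant stretches of value $y$ in $Y[y]$, and put
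\[\rho(Y)=\sum_y\rho_y(Y),\qquad V(Y)=|Y|-\rho(Y)\geq 0.\]

\begin{lemma}\label{lem_rho}
\begin{enumerate}[(a)]
\item Passing to a subsequence does not increase $\rho$.
\item There are at most $2V(Y)+l$ repeats.
\item If $Y$ lists the sites of the syllables of $w$, then $s(w_y)=\rho_y(Y)$. In particular $\sum_ys(w_y)\leq s(w)$ and $s(w_y)-1\leq(s(w)-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Inserting a term into $Y[y]$ never lowers the number of stretches of value $y$.

(b) Let $\nu(y)$ be the number of terms equal to $y$. Then $Y[y]$ has $\nu(y)-\rho_y(Y)$ repeats of value $y$. It has at least $\rho_y(Y)-1$ stretches of value $y-1$, hence at most $\nu(y-1)-\rho_y(Y)+1$ repeats of that value. Now sum over $y$.

(c) The equality is immediate from the definition of $w_y$. The inequalities hold because $\rho_y(Y)\leq\nu(y)$ and because two stretches are separated by another term.
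\end{proof}

For a finite list of integers $x=(x_1,\dots,x_r)$ we write $|x|=r$, $\Sigma(x)=\sum|x_i|$ and $\|x\|=|x|+\Sigma(x)$. Its \emph{walk} modulo $l$ is
\[Y(x)=(Y_0,\dots,Y_r),\qquad Y_i=-(x_1+\dots+x_i)\in\Z/l\Z .\]
We abbreviate $V(Y(x))$ to $V(x)$.

\subsection{Blocks}

Let $w=B_1\cdots B_M$ be cut into \emph{blocks} of length at most $n$, some of which may be empty. The letters of $w_v$ that come from $B_j$ form a subword $w_{v,j}$, which we call a \emph{piece}. The pieces $w_{vy,j}$ arise from $w_{v,j}$ by the rule above, once all sites have been shifted to account for the $a$-letters in $w_{v,1}\cdots w_{v,j-1}$. So Lemma \ref{lem_rho}(c) applies to pieces as well. Put
\[s_i=\sum_{v\in\Omega(i)}s(w_v),\qquad t_i=\sum_{v\in\Omega(i)}\sum_{j=1}^Ms(w_{v,j}).\]
Both sequences are non-increasing, and
\begin{equation}\label{eq_st}
s_i\leq t_i\leq s_i+m_iM .
\end{equation}
For a vertex $u$ let $x^u$ list, in order, the masses of those pieces $w_{u,j}$ that contain a $b$-letter.

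\begin{lemma}\label{lem_deep}
Suppose that $2^{K-1}\geq n$. Then no piece on level $K$ contains both an $a$-letter and a $b$-letter. With walks taken modulo $l_K$ we have
\[\sum_{u\in\Omega(K)}V(x^u)\leq t_K-s_{K+1}+m_K .\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem_rho}(c), a piece on level $K-1$ has at most $1+(n-1)/2^{K-1}<2$ syllables. So all its $b$-letters have the same site, and the first claim follows. In particular $\sum_u|x^u|=t_K$.

Let $x^u=(x_1,\dots,x_r)$. The $a$-letters of $w_{u^+}$ fill $r$ of its pieces, with exponent sums $x_1,\dots,x_r$. There is at most one syllable before, after, or between two consecutive ones of these pieces. Hence the sites of the syllables of $w_{u^+}$ form a subsequence of $Y(x^u)$. Lemma \ref{lem_rho}(a) and (c) give $V(x^u)\leq r+1-\sum_ys(w_{u^+y})$. Summing over $u$ proves the inequality.
\end{proof}

\section{Erasures}

In this section we show that a walk with few repeats is almost determined by most of its steps. All random variables take finitely many values. We write $H$ for Shannon entropy, with natural logarithms, and use its basic properties \cite{CT} freely.

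\begin{lemma}\label{lem_list}
If $Z$ is a random finite list of integers and $0<\lambda\leq1$, then
\[H(Z)\leq1+\log(6/\lambda)\,\Ex|Z|+\lambda\,\Ex\Sigma(Z).\]
\end{lemma}

\begin{proof}
We have $\sum_{t\in\Z}e^{-\lambda|t|}\leq3/\lambda$. So the numbers $q(z)=\frac12(\lambda/6)^{|z|}e^{-\lambda\Sigma(z)}$, taken over all finite lists $z$, have sum at most $1$. Gibbs' inequality gives $H(Z)\leq-\Ex\log q(Z)$.
\end{proof}

\begin{prop}\label{prop_erasure}
For every $\eta\in(0,1)$ there are $\eps\in(0,1)$ and $C\geq1$ such that the following holds for all $l\geq C$. Let $x$ be a random finite list of integers. Given $x$, put each of its positions into a set $E$ independently with probability $\eps$. Let $\tilde x$ be the list $x$ with the entries in $E$ replaced by blanks. Then, with walks taken modulo $l$,
\[H(x\mid\tilde x)\leq\eta\eps\,\Ex\|x\|+C\,(\Ex V(x)+l).\]
\end{prop}

\begin{proof}
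Put $Q=\Ex\|x\|$ and $r=|x|$. We use integers $L,R\geq2$, to be chosen at the end together with $\eps$, and we assume $l>4R$. The constants $C_1,C_2$ below depend only on $L$ and $R$.

\medskip\noindent\emph{Step 1: a second sample.}
Given $\tilde x$, let $x'$ be an independent sample from the conditional law of $x$. Then $(x',E)$ has the same law as $(x,E)$. The set $D=\{j:x_j\neq x'_j\}$ is contained in $E$.

We can recover $x$ from $\tilde x$, $x'$ and a list with two entries for each $j\in D$. One entry is $x_j$. The other is the rank of $j$ in $E$ minus the rank of the previous element of $D$, if there is one. The absolute values in this list add up to at most $|E|+\sum_{j\in E}|x_j|$, which has expectation $\eps Q$. Since $H(x\mid\tilde x)=H(x\mid\tilde x,x')$, Lemma \ref{lem_list} with $\lambda=\eta/2$ gives
\begin{equation}\label{eq_fano}
H(x\mid\tilde x)\leq1+2\log(12/\eta)\,\Ex|D|+\tfrac12\eta\eps Q .
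\end{equation}

\medskip\noindent\emph{Step 2: regular intervals.}
Let $Y=Y(x')$. Divide $\{1,\dots,r\}$ into consecutive \emph{intervals} of length $L$, the last of which may be shorter. For an interval $I$ put $p_I=Y_{\min I-1}$. Call $I$ \emph{regular} if the following conditions hold.
\begin{enumerate}[(i)]
\item $|I|=L$.
\item $\sum_{i\in I}|x'_i|<R$.
\item For every $y\in\{p_I-R,\dots,p_I+R\}$, the sequence $Y[y]$ has a last term with index before $I$ and a first term with index after $I$, and it alternates from the one to the other.
\end{enumerate}
The indices of the two terms in (iii) are called \emph{witnesses} of $I$. There are at most $4R+2$ of them. Regularity and witnesses depend only on $x'$. We claim that the number of irregular intervals is at most
\begin{equation}\label{eq_irregular}
1+\Sigma(x')/R+C_1(V(x')+l).
\end{equation}
The first two terms account for (i) and (ii), so consider the intervals that satisfy (ii) but not (iii).

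Let $U$ be the number of repeats of $Y$. A \emph{gap} for $y$ is the set of indices strictly between the two terms of a repeat in $Y[y]$, or strictly before its first term, or strictly after its last term. If $Y[y]$ is empty, the whole index set is a gap. There are at most $U+2l$ gaps, and the gaps for a fixed $y$ are disjoint. If (iii) fails for $I$ and $y$, then either $I$ contains a term bounding a gap for $y$, or $I$ lies in a gap for $y$. The first case occurs for at most $2(U+2l)$ intervals. In the second case $Y_{\min I}$ is within distance $2R$ of $y$, by (ii).

Fix a gap $J$ for $y$. Let $\nu(z)$ be the number of $i\in J$ with $Y_i=z$. Let $U_J(z)$ be the number of repeats in $Y[z]$ with both indices in $J$. Then $\nu(y)=0$ and $|\nu(z)-\nu(z-1)|\leq1+U_J(z)$. So the number of $i\in J$ with $Y_i$ within distance $2R$ of $y$ is at most
\[(4R+1)\Big(2R+\sum_{z=y-2R}^{y+2R}U_J(z)\Big).\]
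When we sum over all gaps, each repeat is counted in the inner sum at most $4R+1$ times. Since $U\leq2V(x')+l$ by Lemma \ref{lem_rho}(b), this proves \eqref{eq_irregular}.

\medskip\noindent\emph{Step 3: good intervals.}
Call an interval \emph{hit} if it meets $E$. Call $I$ \emph{good} if it is regular, if $I\cap E$ is a single index and this index lies in $D$, and if no witness of $I$ lies in a hit interval. Let $n_g$ be the number of good intervals.

An element of $D$ outside the good intervals lies in $E$. Either its interval is irregular, or another element of $E$ lies in its interval or in the interval of one of the witnesses. Given $x'$, the positions belong to $E$ independently with probability $\eps$. Hence
\begin{equation}\label{eq_D}
\Ex|D|\leq\Ex n_g+\eps L\big(1+Q/R+C_1(\Ex V(x)+l)\big)+\eps^2L(4R+3)Q .
\end{equation}

It remains to bound $\Ex n_g$. Let $\mathcal C$ consist of $x$ and the numbers $|I\cap E|$. Let $Z$ list, for each hit interval $I$, the integer $d_I=\sum_{i\in I}(x'_i-x_i)$ and a digit $0$ or $1$ recording whether $I$ is good. Both $\Ex|Z|$ and $\Ex\Sigma(Z)$ are at most $2\eps Q$. So $H(Z)\leq1+6\eps Q$, by Lemma \ref{lem_list} with $\lambda=1$.

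We claim that $\mathcal C$ and $Z$ determine the index $j\in I\cap E$ for every good interval $I$. They determine every $p_I$, and they determine $Y_i$ for all $i$ outside the hit intervals. Among these indices $i$, the two witnesses for $y$ are the nearest ones on either side of $I$ with $Y_i\in\{y-1,y\}$. So the witnesses are determined.

Let $\nu(y)$ now count the $i\in I$ with $Y_i=y$. By (iii), $\nu(y)-\nu(y-1)$ equals $1$ if both witnesses carry the value $y-1$, equals $-1$ if both carry $y$, and equals $0$ otherwise. By (ii) we have $\nu(p_I-R)=0$. Hence all $\nu(y)$ are determined. By (ii) again, so is the multiset of the integers $x'_{\min I}+\dots+x'_i$ with $i\in I$. Their sum exceeds the corresponding sum for $x$ by $d_I(\max I-j+1)$. As $d_I\neq0$, this determines $j$.

Let $n_1$ be the number of intervals of length $L$ that contain exactly one element of $E$, and let $P$ list these elements. Given $\mathcal C$, they are independent and uniform in their intervals. Therefore
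\[H(P\mid\mathcal C)=\Ex n_1\log L,\qquad H(P\mid\mathcal C,Z)\leq\Ex(n_1-n_g)\log L .\]
The two entropies differ by at most $H(Z)$, so $\Ex n_g\leq(1+6\eps Q)/\log L$.

\medskip\noindent\emph{Step 4: the constants.}
Substituting this into \eqref{eq_D} gives
\[\Ex|D|\leq\Big(\frac6{\log L}+\frac LR+\eps L(4R+3)\Big)\eps Q+C_2(\Ex V(x)+l).\]
Choose $L$, then $R$, then $\eps$ so that the large bracket is at most $\eta/(4\log(12/\eta))$. The proposition now follows from \eqref{eq_fano} for a sufficiently large $C>4R$.
\end{proof}

\section{Growth}

\subsection{The Upper Bound}

For $k\geq0$ put
\[K(k)=\lceil2\log_2m_{k+1}\rceil+1\geq2k+3,\qquad\theta_k=\sum_{i=k}^{K(k)}\frac1{l_i}.\]

\begin{theorem}\label{thm_upper}
If $\liminf_k\theta_k=0$, then $G$ has subexponential growth.
\end{theorem}

\begin{proof}
Let $h=\lim_N\log\gamma(N)/N$. Fix $\eta\in(0,1)$ and take $\eps$ and $C$ from Proposition \ref{prop_erasure}. We will show that $h\leq2\eta$.

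Let $g$ be uniformly distributed in the ball of radius $N$, and let $w$ be the lexicographically first shortest word for $g$. Every subword of $w$ is again the first shortest word for the element it represents. By a diagonal argument we may let $N\to\infty$ along a sequence for which $\Ex s_i/N$ has a limit $\sigma_i$ for every $i$. The $\sigma_i$ decrease to a limit $\sigma_\infty$. Put
\[\alpha_k=\theta_k+3(\sigma_k-\sigma_\infty)+7/m_{k+1},\]
so that $\liminf_k\alpha_k=0$. Fix $k$ with $\alpha_k\leq1/C$, and put $n=m_{k+1}^2$ and $K=K(k)$. Then $2^{K-1}\geq n$ and $l_K\geq1/\theta_k\geq C$.

Cut $w$ into $M=\lceil N/n\rceil$ blocks of length $n$, the last ones being short or empty. Put $\Delta=s_k-s_{K+1}+m_kM$. By \eqref{eq_st} and monotonicity,
\begin{equation}\label{eq_Delta}
t_k-t_{k+1}\leq\Delta,\qquad t_k-t_K\leq\Delta,\qquad t_K-s_{K+1}\leq\Delta .
\end{equation}

\medskip\noindent\emph{Step 1: erasing blocks.}
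Erase each block with probability $\eps$, independently of the others and of $g$. Let $\mathcal O$ consist of the set of erased indices and all the surviving blocks. The set of erased indices is independent of $g$, and a block has at most $\gamma(n)$ possible values. Hence
\begin{equation}\label{eq_lower}
H(g\mid\mathcal O)\geq\log\gamma(N)-(1-\eps)M\log\gamma(n).
\end{equation}
We now bound the left-hand side from above by reconstructing $g$.

\medskip\noindent\emph{Step 2: atoms.}
An \emph{atom} is a syllable of a piece on level $k$, and its \emph{value} is its mass. There are $t_k\leq N$ atoms. The letters of an atom have the same site and remain consecutive in all deeper sections. So an atom lies at a single vertex on each level $i\geq k$.

Let $u$ be a vertex on a level $i>k$. We write $f_u$ for the list of the values of the atoms lying at $u$. The \emph{pattern} of $u$ lists in order the atoms lying at $u$ or $u^-$. For each of them it records only its block and which of the two vertices it lies at. The pattern and $f_{u^-}$ determine the site in $w_u$ of every atom lying at $u$. Together with $f_u$ they determine $g_u$.

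For $k\leq i<K$ choose $\kappa_i\in X_i$, and call the vertices $v\kappa_i$ with $v\in\Omega(i)$ \emph{cut vertices}. By averaging we can choose $\kappa_i$, not depending on $g$, so that the expected number of atoms lying at cut vertices on level $i+1$ is at most $N/l_i$.

\medskip\noindent\emph{Step 3: side information.}
We supply a list $Z$ of integers which has three parts.
\begin{enumerate}[(1)]
\item For each block, the exponent sum of its $a$-letters and the masses of its pieces on level $k$. This takes $(m_k+1)M\leq m_{k+1}M$ entries.
\item The patterns of all vertices on level $k+1$. For $v\in\Omega(k)$ and $j\leq M$, let $Y$ list the sites in $w_v$ of the syllables of $w_{v,j}$. We must record $Y[y]$ for each $y\in X_k$. Split it at its repeats into alternating parts. Write down their lengths, each with a sign that indicates the first term of the part, and finish with $0$. By Lemma \ref{lem_rho}, this takes at most $2(t_k-t_{k+1})+3m_{k+1}M$ entries altogether.
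\item The values of the atoms that are read in Step 4, in the order in which they are read. No atom is read twice. An atom is read only if it lies at a cut vertex or is not the first atom of its piece on level $K$. By Lemma \ref{lem_deep} there are $t_k-t_K$ atoms of the second kind. So the expected number of entries is at most $\theta_kN+\Ex(t_k-t_K)$.
\end{enumerate}
The three parts contribute at most $N$, $2N$ and $N$ to $\Sigma(Z)$. By \eqref{eq_Delta} we have $\Ex|Z|\leq\theta_kN+3\Ex\Delta+4m_{k+1}M$. Since $M/N\to m_{k+1}^{-2}$, both $\Ex|Z|/N$ and $\Ex\Delta/N$ have upper limit at most $\alpha_k$. Lemma \ref{lem_list} with $\lambda=\alpha_k$ gives
\begin{equation}\label{eq_Z}
\limsup_NH(Z)/N\leq\alpha_k\log(6/\alpha_k)+4\alpha_k .
\end{equation}

\medskip\noindent\emph{Step 4: reconstruction.}
We have $\mu(w_{v,j})=\sum_y\mu(w_{vy,j})$, and for $v$ other than the root the $a$-letters of $w_{v,j}$ have exponent sum $\mu(w_{v^-,j})$. So part (1) gives the exponent sum of the $a$-letters in every piece on the levels $0,\dots,k$. This determines the labels of $g$ on these levels. With $\mathcal O$ it also determines the atoms of the surviving blocks and the vertices on level $k+1$ at which they lie.

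Call a vertex $u$ \emph{prepared} once we know its pattern and those entries of $f_u$ that come from surviving blocks. By part (2), all vertices on level $k+1$ are prepared. For $u\in\Omega(K)$, let $\tilde x^u$ be the list $x^u$ with the entries from erased blocks replaced by blanks.

We describe a recursive procedure. It applies to a vertex $v$ on a level $i$ with $k\leq i<K$ whose children are prepared, and it finds $f_u$ for all children $u$ of $v$. First read the whole list $f_{v\kappa_i}$ from part (3). Then treat the other children
\[u=v(\kappa_i+1),\ v(\kappa_i+2),\ \dots,\ v(\kappa_i-1)\]
in this order. When we reach $u$, the list $f_{u^-}$ is already known.
\begin{itemize}
\item Suppose that $i+1<K$. The pattern of $u$ and $f_{u^-}$ give the site of every atom lying at $u$, erased or not. Hence the children of $u$ are prepared. Apply the procedure to $u$ and merge the resulting lists, using the known sites, to get $f_u$.
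\item Suppose that $i+1=K$. As $u$ is prepared, we know $\tilde x^u$. We now \emph{ask} for $x^u$. Then we read from part (3) the values of the atoms at $u$ that are not first in their pieces. Subtracting these from the masses in $x^u$ gives the remaining entries of $f_u$.
\end{itemize}
Apply the procedure to each vertex on level $k$. It yields all sections of $g$ on level $k+1$, and hence $g$ itself.

\medskip\noindent\emph{Step 5: the estimate.}
Let $u_1,u_2,\dots$ be the vertices at which we ask. This sequence depends only on the $\kappa_i$. We have shown that $\tilde x^{u_q}$ is a function of $\mathcal O,Z,x^{u_1},\dots,x^{u_{q-1}}$, and that $g$ is a function of $\mathcal O$, $Z$ and all the $x^{u_q}$. The chain rule gives
\[H(g\mid\mathcal O)\leq H(Z)+\sum_{u\in\Omega(K)}H(x^u\mid\tilde x^u).\]
The entries of $x^u$ come from different blocks. So, given $w$, they are erased independently with probability $\eps$, and Proposition \ref{prop_erasure} applies with $l=l_K$. We have $\sum_u\|x^u\|\leq2N$. Lemma \ref{lem_deep} and \eqref{eq_Delta} therefore give
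\[H(g\mid\mathcal O)\leq H(Z)+2\eta\eps N+C\,(\Ex\Delta+m_K+m_{K+1}).\]
Combine this with \eqref{eq_lower} and \eqref{eq_Z}, divide by $N$ and let $N\to\infty$. We obtain
\[h-(1-\eps)\frac{\log\gamma(n)}n\leq2\eta\eps+\alpha_k\big(\log(6/\alpha_k)+4+C\big).\]
The constants $\eps$ and $C$ do not depend on $k$. Let $k\to\infty$ along a sequence with $\alpha_k\to0$. Then $n\to\infty$, so $\eps h\leq2\eta\eps$. As $\eta$ was arbitrary, $h=0$.
\end{proof}

\begin{lemma}\label{lem_theta}
We have $\theta_k\to0$ if $\sum1/l_i<\infty$, and also if the $l_i$ are increasing and pairwise coprime.
\end{lemma}

\begin{proof}
The first case is clear. In the second case, the least prime factors of $l_0,\dots,l_i$ are distinct and at most $l_i$. By Chebyshev's estimate there is $\delta>0$ with $l_i\geq\delta\, i\log i$ for all $i\geq2$. Moreover $m_{k+1}\leq l_k^{k+1}$, so $K(k)=O(k\log l_k)$. If $l_k\geq k^2$, then
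\[\theta_k\leq K(k)/l_k=O\big(l_k^{-1/2}\log l_k\big).\]
If $l_k<k^2$, then $K(k)=O(k\log k)$ and
\[\theta_k\leq\frac1{\delta\log k}\sum_{i=k}^{K(k)}\frac1i=O\Big(\frac{\log\log k}{\log k}\Big).\qedhere\]
\end{proof}

\subsection{The Lower Bound}

\begin{prop}\label{prop_lower}
For all $k\geq0$ and $r\leq l_k$ we have $\gamma(2\cdot3^kr)\geq2^r$.
\end{prop}

\begin{proof}
The elements $b_i$ and $a_ib_ia_i^{-1}$ fix the vertex $0$, and their sections there are $b_{i+1}$ and $a_{i+1}$. So an element of length $q$ in $G_k$ is the section at $0^k$ of an element of length at most $3^kq$ in $G$. Consider the products $a_kb_k^{e_1}\cdots a_kb_k^{e_r}$ with $e_j\in\{0,1\}$. The factor $b_k^{e_j}$ has site $-j$, and these sites are distinct. Hence the label of the product at the vertex $1-j$ is translation by $e_j$. The $2^r$ products are therefore distinct.
\end{proof}

\begin{theorem}\label{thm_main}
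The group $G$ has intermediate growth if the $l_i$ are increasing and pairwise coprime, or if $\sum1/l_i<\infty$, or more generally if $\liminf_k\theta_k=0$. In particular it then contains no free subsemigroup of rank two.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_theta} and Theorem \ref{thm_upper} the growth is subexponential. Since $\sum_{i=k}^{2k}1/l_i\leq\theta_k$, some $i$ between $k$ and $2k$ has $l_i\geq i/(2\theta_k)$. Hence $l_i/i\to\infty$ along a subsequence. For $q=2\cdot3^il_i$, Proposition \ref{prop_lower} gives
\[\frac{\log\gamma(q)}{\log q}\geq\frac{l_i\log2}{\log2+i\log3+\log l_i},\]
which is unbounded. So $\gamma$ is not bounded by a polynomial.
\end{proof}

Groups whose intermediate growth is arbitrarily close to exponential are known from \cite{Gr,Er}. The present family behaves in the same way.

\begin{theorem}\label{thm_sharp}
Let $f\colon\mathbb N\to[1,\infty)$ satisfy $\log f(q)/q\to0$. There is an increasing sequence of primes for which $G$ has intermediate growth and $\gamma(q)\geq f(q)$ for all large $q$.
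\end{theorem}

\begin{proof}
Choose increasing primes $l_k\geq7$ so large that $\log_2f(q)\leq\lfloor q/(2\cdot3^{k+1})\rfloor$ for all $q\geq2\cdot3^kl_k$. Every large $q$ lies between $2\cdot3^kl_k$ and $2\cdot3^{k+1}l_{k+1}$ for some $k$. Proposition \ref{prop_lower} on level $k+1$, with $r=\lfloor q/(2\cdot3^{k+1})\rfloor$, gives $\gamma(q)\geq2^r\geq f(q)$. Theorem \ref{thm_main} gives the rest.
\end{proof}

\begin{remark}\label{rem_error}
Theorem \ref{thm_main} contradicts \cite[Theorem 5.5]{Fi}. The proof given there rests on \cite[Proposition 5.4]{Fi}, which estimates $\binom{2l_i-1}{l_i-1}$ from below by $2^{l_i-1}(l_i-1)^{l_i/2-2}$. This is false for large $l_i$, since the binomial coefficient is less than $4^{l_i}$. No other count can give such a bound, because a ball of radius $2l_i$ in a two-generated group has fewer than $2\cdot9^{l_i}$ elements.
\end{remark}

\section{A Third Generator}

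In this section the $l_i\geq3$ are arbitrary. Let $c_i$ be the automorphism of $T_i$ that transposes the vertices $0$ and $-1$ of the first level, has section $c_{i+1}$ at $-1$, and has trivial sections at the other vertices of that level. Put $\Gamma_i=\langle a_i,b_i,c_i\rangle$, $c=c_0$ and $\Gamma=\Gamma_0$.

The \emph{group of germs} at an infinite ray is the stabilizer of the ray modulo the elements that act trivially on a neighbourhood of it. We quote \cite[Theorem 4.2]{JNS} in the case of trees.

\begin{theorem}\label{thm_JNS}
Suppose that every element of a group of automorphisms of $T$ has a bounded number of non-trivial sections per level. If all groups of germs are amenable, then so is the group.
\end{theorem}

\begin{theorem}\label{thm_repair}
For every sequence with $l_i\geq3$, the group $\Gamma=\langle a,b,c\rangle$ is an amenable branch group of exponential growth. In particular it has no non-abelian free subgroup.
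\end{theorem}

\begin{proof}
\emph{Growth.} On the rays with digits in $\{0,-1\}$ the element $c$ acts as the binary adding machine. So the ray $\xi=000\cdots$ has an infinite orbit under $c$. Consider the vertices $v1$, where $v$ has digits in $\{0,-1\}$. None of them lies below another, and $c$ maps $v1$ to $v^c1$ with trivial section.

The conjugate $c^{-j}bc^j$ has section $a_{i+1}$ at $v1$, where $v$ is the prefix of length $i$ of $\xi^{c^j}$, for each $i\geq0$. It acts trivially outside the subtrees below these vertices. For large $i$ the prefixes belonging to $j=1,\dots,r$ are distinct. Hence the $2^r$ products $\prod_{j=1}^rc^{-j}b^{e_j}c^j$ with $e_j\in\{0,1\}$ are distinct. They have length at most $3r$.

\medskip\noindent\emph{Branching.}
The group $\Gamma_i$ lies in $\Gamma_{i+1}\wr\Sym(X_i)$ and induces all of $\Sym(X_i)$. The element $c_i^2$ fixes the first level. It has sections $c_{i+1}$ at $0$ and $-1$, and trivial sections elsewhere. So $a_ib_ia_i^{-1}$, $b_i$ and $c_i^2$ fix the vertex $0$, and their sections there are the generators of $\Gamma_{i+1}$. It follows by induction that $\Gamma$ is transitive on all levels. It also follows that
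\[S=\{g\in\Gamma_{i+1}:(g,1,\dots,1)\in\Gamma_i\}\]
is normal in $\Gamma_{i+1}$. Conjugation by $a_i$ shows that $S^{X_i}\leq\Gamma_i$.

Each of $b_i$ and $c_i^2$ is supported below two adjacent vertices. Taking commutators of conjugates by powers of $a_i$ whose supports share exactly one of these vertices, we find that $S$ contains $[a_{i+1},b_{i+1}]$, $[a_{i+1},c_{i+1}]$ and $[b_{i+1},c_{i+1}]$. So $\Gamma_{i+1}/S$ is abelian. Since $b_i^{l_{i+1}}=(b_{i+1}^{l_{i+1}},1,\dots,1)$, the image of $b_{i+1}$ has finite order.

Modulo $S^{X_i}$, the conjugates of $c_i^2$ place $c_{i+1}$ at any two given vertices and $1$ elsewhere. Multiplying the elements for $\{0,1\}$ and $\{0,2\}$ and dividing by the one for $\{1,2\}$ gives $c_{i+1}^2\in S$. Thus $S$ has finite index in $\Gamma_{i+1}$, and $\Gamma_i$ has finite index in $\Gamma_{i+1}\wr\Sym(X_i)$. By induction $\Gamma$ has finite index in $\Gamma_i\wr\Sym(X_{i-1})\wr\dots\wr\Sym(X_0)$. It meets each factor $\Gamma_i$ of the base in a subgroup of finite index, so $\rst_\Gamma(i)$ has finite index.

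\medskip\noindent\emph{Amenability.}
Each generator has at most two non-trivial sections per level, so Theorem \ref{thm_JNS} applies once we know the groups of germs. Every germ of $a$, $b$ or $c$ is the germ of a prefix replacement $vz\mapsto v'z$ with $v$ and $v'$ on the same level, with two exceptions. One is the germ $\beta$ of $b$ at $\xi$. The other is the germ of $c$ at $\xi'=(-1)(-1)\cdots$, which sends $\xi'$ to $\xi$. Call two rays cofinal if they differ in finitely many digits. The rays $\xi$ and $\xi'$ are not cofinal, and the group of germs is trivial at a ray cofinal with neither.

For $\zeta$ cofinal with $\xi$, let $\pi_\zeta$ be the germ of the prefix replacement from $\zeta$ to $\xi$. For $\zeta$ cofinal with $\xi'$, let $\pi_\zeta$ be the germ of the prefix replacement from $\zeta$ to $\xi'$ followed by $c$. Each germ of a generator from such a ray $\zeta$ to a ray $\zeta'$ has the form $\pi_\zeta\beta^e\pi_{\zeta'}^{-1}$. This form is preserved by products and inverses. So all groups of germs are cyclic, and $\Gamma$ is amenable.
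\end{proof}

\end{document}
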